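\documentclass[aps,pra,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Holographic Corrections to the Two-Way Capacities of the Pure-Loss Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute how the spherical entropy bound changes the two-way assisted quantum and secret-key capacities of a pure-loss channel of transmissivity $\eta$. The bound limits the entropy of each signal and leaves its energy free, so energy-constrained converses do not apply. We prove that it lowers the capacities strictly below the PLOB bound, for arbitrary adaptive protocols. If the receiver's sphere has radius $R$ in Planck units and the sender's is slightly larger, we obtain the capacities in closed form for $\eta\geq1/2$, and the exact leading correction $\eta^{2}e^{1-\pi R^{2}}/[2(1-\eta)]$ for every $\eta$. For equal spheres this expression is correct within a factor $\sqrt2$. If only the sender is constrained, Gaussian sources are far from optimal. For rational $\eta$ the correction is then doubly exponentially small in the area, and we prove that it cannot decay faster.
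\end{abstract}

\maketitle

\section{Introduction}

According to Susskind's spherical bound~\cite{Sus,Bousso}, a sphere of radius $R$ in Planck units holds at most $\pi R^{2}$ nats of entropy. The Pirandola-Laurenza-Ottaviani-Banchi (PLOB) capacity $-\ln(1-\eta)$ of the pure-loss channel~\cite{PLOB} is usually approached with signals of diverging entropy, so one may ask how much of it survives. Pirandola~\cite{Holo} addressed this question by limiting the two-mode squeezed vacuum (TMSV) that simulates the channel. For $N$ uses and error $\varepsilon$, he found
\begin{equation}
\mathcal{R}\lesssim\Big(1+8\varepsilon+8N\sqrt{\tfrac{\eta}{1-\eta}}\,e^{-\pi R^{2}/2}\Big)[-\ln(1-\eta)].\label{old}
\end{equation}
This bound on the rate lies above the PLOB value and grows with $N$, and a matching lower bound was left open. The converse of Ref.~\cite{WTB} has no such growth, but it does not depend on $R$.

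Two recent advances bear on the problem. Pirandola~\cite{P26} and Falco, Mele, Lami and Giovannetti~\cite{FMLG} proved that, with $n$ mean input photons, the two-way capacities equal the reverse coherent information~\cite{RCI}
\begin{equation}
f(n):=g(n)-g((1-\eta)n),\qquad g(n):=(n+1)\ln(n+1)-n\ln n.
\end{equation}
Adaptive protocols have also been reduced to the distillation of states determined by the channel inputs~\cite{PAD,SW,PBBS}. Neither result gives the holographic capacity, because a state of small entropy can have any energy. To our knowledge, it was not known whether an entropy bound costs any rate at all.

Here we show that it does, and we determine how much. The cost of the receiver's sphere is given exactly in Eq.~\eqref{exact} for $\eta\geq1/2$, and to leading order in Eqs.~\eqref{leading} and~\eqref{equal} for all $\eta$. The cost of the sender's sphere is much smaller, as shown in Eqs.~\eqref{alleta}, \eqref{convA} and~\eqref{double}. The achievable rates in this second case come from Gottesman-Kitaev-Preskill (GKP) codes~\cite{GKP}, whose good performance under loss is known for unassisted communication~\cite{NAJ,Zheng}.

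\section{General scenario}

Alice and Bob are in spheres of radii $R_{A}$ and $R_{B}$, with entropy budgets $S_{A}=\pi R_{A}^{2}$ and $S_{B}=\pi R_{B}^{2}$. They are connected by the channel $\mathcal{E}_{\eta}$, with $0<\eta<1$. An input $\rho$ gives $\rho_{B}=\mathcal{E}_{\eta}(\rho)$ to Bob and $\rho_{E}=\mathcal{E}_{1-\eta}(\rho)$ to the environment. We adopt two assumptions.
\begin{itemize}
\item As in Ref.~\cite{Holo}, the spherical bound applies to the von Neumann entropy, and gravity has no other effect on the protocol.
\item Also as in Ref.~\cite{Holo}, the bound is applied to one signal at a time~\cite{Nmem}. At each use, the input state $\rho$, averaged over all earlier messages and outcomes, must satisfy
\begin{equation}
S(\rho)\leq S_{A},\qquad S(\rho_{B})\leq S_{B}.\label{constraint}
\end{equation}
We do not assume that $\rho$ is Gaussian or has bounded energy.
\end{itemize}

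An $(N,\mathcal{R},\varepsilon)$-protocol starts from a separable state and alternates $N$ channel uses with local operations and two-way classical communication (LOCC). It ends within trace distance $\varepsilon$ of a private state~\cite{HHHO} with $e^{N\mathcal{R}}$ key values. Maximally entangled states are a special case. We prove all converses for secret key and all achievable rates for entanglement. Therefore $\mathcal{C}$ may denote the secret-key, entanglement-distribution or two-way quantum capacity under Eq.~\eqref{constraint}. The holographic correction is
\begin{equation}
\Delta(S_{A},S_{B}):=-\ln(1-\eta)-\mathcal{C}.
\end{equation}

Rates are in nats. We set $t=\sqrt{\eta}$, $s=\sqrt{1-\eta}$ and $\kappa=\eta/(1-\eta)$. Coherent states are $|z\rangle=D_{z}|0\rangle$, and $Q_{G}(z)=\langle z|G|z\rangle$. An integral with no measure shown is over the complex plane with measure $d^{2}z/\pi$. Implicit constants may depend on $\eta$.

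Our achievable rates all follow from reverse hashing~\cite{DW,RCI}. Alice keeps a purification $A'$ of her input. Bob performs an incomplete measurement and announces its outcome $\tau$. If the conditional state of $A'BE$ is pure, they can distill entanglement at the rate $S(A'|\tau)-S(E|\tau)$~\cite{Nhash}. With a TMSV and no measurement, this gives
\begin{equation}
\mathcal{C}\geq f(n)=-\ln(1-\eta)-\frac{\kappa}{2n}+O(n^{-2})\qquad\text{if }g(n)\leq S_{A}\text{ and }g(\eta n)\leq S_{B}.\label{tmsv}
\end{equation}
Here we used $g(n)=1+\ln n+1/(2n)+O(n^{-2})$.

\section{Bounds for adaptive protocols}

We first bound the contribution of one transmission in terms of its input state $\rho$. Let $\omega_{\rho}$ be the state of $A'B$ obtained by sending a purification of $\rho$ through the channel. Until Sec.~\ref{secsum}, we take $\rho$ to be supported on finitely many Fock states.

\subsection{Reduction to the input state}

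The idea of this subsection is not new. Grouping independent runs of a protocol comes from Refs.~\cite{P26,FMLG}, and the reduction to $\omega_{\rho}$ from Refs.~\cite{PAD,SW,PBBS}, the last of which also uses permutations. We give a short derivation of the version we need.

For a bipartite state $\omega$, let $E_{*}(\omega)$ be the infimum of the numbers $r$ with the following property. For some $c>0$ and all large $m$, there are an operator $\omega^{(m)}\geq0$ and a separable state $\sigma^{(m)}$ such that
\begin{equation}
\Vert\omega^{(m)}-\omega^{\otimes m}\Vert_{1}\leq e^{-cm},\qquad\omega^{(m)}\leq e^{mr}\sigma^{(m)}.\label{Estar}
\end{equation}
This quantity vanishes on separable states and does not increase under LOCC.

Suppose that $\omega$ is $\varepsilon$-close to a private state with $M$ key values. It passes the associated privacy test with probability at least $1-\varepsilon$, while a separable state passes with probability at most $1/M$~\cite{HHHO,WTB}. Test each of the $m$ copies. A product of $j$ tests is a privacy test with $M^{j}$ values, so $\sigma^{(m)}$ passes $j$ or more tests with probability at most $2^{m}M^{-j}$. If $j/m$ tends to a limit below $1-\varepsilon$, the same event has weight tending to one under $\omega^{(m)}$. Hence
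\begin{equation}
E_{*}(\omega)\geq(1-\varepsilon)\ln M-\ln2.\label{privacy}
\end{equation}

Now let $\varrho$ be any joint state of the input mode $A$ and of the two memories, with marginal $\rho$ on $A$. Write $S=S(\rho)$ and fix $\delta>0$. Permutations act on $(\operatorname{supp}\rho)^{\otimes m}$ by unitaries $U_{\pi}$. Let $\Pi$ be the product of two commuting projectors. The first selects the eigenvalues of $\rho^{\otimes m}$ that are at least $e^{-m(S+\delta)}$. The second selects the irreducible representations of the permutation group that have dimension at least $e^{m(S-\delta)}$. By Schur-Weyl duality, the number of representations and their multiplicities are polynomial in $m$. The second projector thus removes at most $\mathrm{poly}(m)e^{m(S-\delta)}$ dimensions, and typicality shows that $1-\Tr\rho^{\otimes m}\Pi$ is exponentially small.

Put $L_{\pi}=(\rho^{\otimes m})^{-1/2}U_{\pi}\Pi$. For any operator $Z$ and large $m$, Schur orthogonality gives
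\begin{equation}
\frac{1}{m!}\sum_{\pi}|\Tr L_{\pi}Z|^{2}\leq\mathrm{poly}(m)\,e^{-m(S-\delta)}\Vert\Pi Z(\rho^{\otimes m})^{-1/2}\Pi\Vert_{2}^{2}\leq e^{3m\delta}\Vert Z\Vert_{2}^{2}.
\end{equation}
Therefore the bras $(e^{3m\delta}m!)^{-1/2}\sum_{i}\langle i|_{A'^{m}}\langle i|_{A^{m}}L_{\pi}$ are outcomes of a measurement. Alice performs it on her $m$ inputs and her halves of $\omega_{\rho}^{\otimes m}$, where the purification is taken as $\sum_{i}|i\rangle\otimes\rho^{1/2}|i\rangle$. Outcome $\pi$ has the same effect as applying $U_{\pi}\Pi$ to the inputs and transmitting them, and Bob can undo the permutation. This defines a trace-nonincreasing LOCC map $\Lambda$ with
\begin{equation}
e^{3m\delta}\Lambda(\varrho^{\otimes m}\otimes\omega_{\rho}^{\otimes m})=\mathcal{E}_{\eta}^{\otimes m}(\Pi\varrho^{\otimes m}\Pi).
\end{equation}
Apply $e^{3m\delta}\Lambda$ to the approximations of $\varrho^{\otimes m}$ and $\omega_{\rho}^{\otimes m}$ in Eq.~\eqref{Estar}. For $3\delta<c$ the errors remain exponentially small. Letting $\delta\to0$, we get
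\begin{equation}
E_{*}(\mathcal{E}_{\eta}(\varrho))\leq E_{*}(\varrho)+E_{*}(\omega_{\rho}).\label{amort}
\end{equation}

\subsection{A bound from weighted coherent states}

The separable states used in Refs.~\cite{PLOB,FMLG} are adapted to thermal inputs or to sectors of fixed photon number. To treat a general input we introduce an operator weight. Let $G>0$ be a bounded operator on $B$ with bounded inverse, and define the positive unital map
\begin{equation}
\Phi(G):=(1-\eta)\int Q_{G}(tz)\,|sz\rangle\langle sz|.
\end{equation}
Set $b=\Tr\rho_{B}\ln G$ and $b'=\Tr\rho_{E}\ln\Phi(G)$. On $m$ copies, let $P_{B}$ be the spectral projector for $G^{\otimes m}\geq e^{m(b-\delta)}$, and $P_{E}$ the one for $\Phi(G)^{\otimes m}\leq e^{m(b'+\delta)}$.

Expanding the input in coherent states, we write the global output as $|\Psi\rangle=\int|\phi_{z}\rangle|tz\rangle|sz\rangle$, where now $z\in\mathbb{C}^{m}$ and $\int\Vert\phi_{z}\Vert^{2}=1$. Let $\omega^{(m)}$ be the marginal of $P_{B}P_{E}|\Psi\rangle$ on the systems of Alice and Bob. By Hoeffding's inequality it is exponentially close to $\omega_{\rho}^{\otimes m}$. With $J(z)=Q_{G^{\otimes m}}(tz)$, consider the separable operator
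\begin{equation}
\sigma=\int J(z)^{-1}\,|\phi_{z}\rangle\langle\phi_{z}|\otimes P_{B}|tz\rangle\langle tz|P_{B}.
\end{equation}
Since $P_{B}\leq e^{-m(b-\delta)}G^{\otimes m}$, we have $\Tr\sigma\leq e^{-m(b-\delta)}$. For any vector $v$ of Alice and Bob and any unit vector $v'$ of the environment, the Cauchy-Schwarz inequality gives
\begin{equation}
|\langle v,v'|P_{B}P_{E}|\Psi\rangle|^{2}\leq\langle v|\sigma|v\rangle\int J(z)|\langle v'|P_{E}|sz\rangle|^{2}\leq\langle v|\sigma|v\rangle\frac{e^{m(b'+\delta)}}{(1-\eta)^{m}}.
\end{equation}
The supremum of the left side over $v'$ is $\langle v|\omega^{(m)}|v\rangle$. Normalizing $\sigma$ and letting $\delta\to0$, we obtain
\begin{equation}
E_{*}(\omega_{\rho})\leq-\ln(1-\eta)-[\Tr\rho_{B}\ln G-\Tr\rho_{E}\ln\Phi(G)].\label{boundG}
\end{equation}

\subsection{A bound from excitations of the environment}

Let $U$ be the beam splitter that dilates the channel. Let $\omega_{j}$ be the state of $A'B$ when the second port of $U$ receives the Fock state $|j\rangle$, so that $\omega_{0}=\omega_{\rho}$. By Uhlmann's theorem, the square-root fidelity between $\omega_{0}$ and $\omega_{j}$ is
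\begin{equation}
F_{j}=\Vert T_{j}(\rho)\Vert_{1},\qquad T_{j}(Y):=\Tr_{B}[U(Y\otimes|j\rangle\langle0|)U^{\dagger}].
\end{equation}
The maps $T_{j}$ are trace-norm contractions. We can evaluate them on the unnormalized coherent vectors $|\alpha)=e^{\alpha a^{\dagger}}|0\rangle$. Expanding $U|\alpha)|\xi)=|t\alpha-s\xi)|s\alpha+t\xi)$ in powers of $\xi$ gives
\begin{equation}
T_{j}\big(|\alpha)(\beta|\big)=e^{\eta\alpha\bar{\beta}}\frac{t^{j}}{\sqrt{j!}}(a^{\dagger}-s\bar{\beta})^{j}|s\alpha)(s\beta|.\label{Tj}
\end{equation}

The state $(1-\eta)\sum_{j}\eta^{j}\omega_{j}$ is separable. Indeed, the corresponding thermal-loss channel is a heterodyne detection with outcome $z$ followed by the preparation of $|tz\rangle$. This state dominates the finite-rank operator $\sigma_{j}=(1-\eta)(\omega_{0}+\eta^{j}\omega_{j})$ for each $j\geq1$. For any $r$ above the relative entropy $S(\omega_{0}\Vert\sigma_{j})$, the asymptotic equipartition property~\cite{AEP} provides $\omega^{(m)}\leq e^{mr}\sigma_{j}^{\otimes m}$ with exponentially small error. Using also convexity in the second argument, we have
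\begin{equation}
E_{*}(\omega_{\rho})\leq S(\omega_{0}\Vert\sigma_{j})\leq-\ln(1-\eta)+\eta^{j}S(\omega_{0}\Vert\omega_{0}+\omega_{j}).
\end{equation}
The last relative entropy can only increase if we replace $\omega_{0}$ and $\omega_{j}$ by purifications with overlap $F_{j}$. It then equals $-\frac{1}{2}\sum_{\pm}(1\pm F_{j})\ln(1\pm F_{j})\leq-F_{j}^{2}/2$. Thus
\begin{equation}
E_{*}(\omega_{\rho})\leq-\ln(1-\eta)-\eta^{j}F_{j}^{2}/2.\label{boundF}
\end{equation}

\subsection{Summing over the transmissions}\label{secsum}

For an arbitrary state $\rho$, define the deficit
\begin{equation}
\gamma(\rho):=\max\Big\{\sup_{G}[\Tr\rho_{B}\ln G-\Tr\rho_{E}\ln\Phi(G)],\ \sup_{j\geq1}\eta^{j}F_{j}^{2}/2\Big\}.
\end{equation}
It is a supremum of trace-norm continuous functions, so it is lower semicontinuous. Take a protocol with inputs $\rho_{1},\dots,\rho_{N}$. Before each use, let Alice project the input on the first $k$ Fock states and send the vacuum if this fails. Equations~\eqref{privacy}, \eqref{amort}, \eqref{boundG} and~\eqref{boundF} apply to the modified protocol, whose inputs and final state converge to the original ones as $k\to\infty$. Hence every $(N,\mathcal{R},\varepsilon)$-protocol satisfies
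\begin{equation}
(1-\varepsilon)\mathcal{R}\leq-\ln(1-\eta)-\frac{1}{N}\sum_{i=1}^{N}\gamma(\rho_{i})+\frac{\ln2}{N}.\label{master}
\end{equation}
In particular, $\Delta\geq\inf\gamma(\rho)$ over the states allowed by Eq.~\eqref{constraint}.

\section{Holographic corrections from Bob's sphere}

\subsection{Exact capacity for $\eta\geq1/2$}

We use two known results on one mode. First, $S(\mathcal{E}_{\lambda}(\rho))\geq g(\lambda n)$ whenever $S(\rho)=g(n)$ and $0\leq\lambda\leq1$~\cite{DTG}. Second, for $1\leq p\leq r$ and $G\geq0$, De Palma~\cite{DP} proved that
\begin{equation}
\Vert Q_{G}\Vert_{r}\leq\Vert G\Vert_{p}\sup_{0\leq y<1}\frac{(1-y^{p})^{1/p}}{[r(1-y)]^{1/r}}.\label{DP}
\end{equation}
The fraction is the value of $\Vert Q_{G}\Vert_{r}/\Vert G\Vert_{p}$ at $G=y^{a^{\dagger}a}$. The inequality is stated there for states, and it extends to all $G\geq0$ of finite Schatten $p$-norm by monotone convergence.

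Fix $n>0$ and $x=n/(n+1)$, and define $p_{B},p_{E}>1$ by
\begin{equation}
x^{p_{B}}=\frac{\eta n}{\eta n+1},\qquad x^{p_{E}}=\frac{(1-\eta)n}{(1-\eta)n+1}.
\end{equation}
The derivative of the fraction in Eq.~\eqref{DP} has the sign of $1/r-y^{p-1}(1-y)/(1-y^{p})$. For $p>1$, the subtracted term increases from $0$ to $1/p$. For both $(p,r)=(p_{B},1/\eta)$ and $(p_{E},1/(1-\eta))$, the sign changes at $y=x$. So $p<r$, and the same operator $x^{a^{\dagger}a}$ is optimal in the two cases.

H\"older's inequality with exponents $1/\eta$ and $1/(1-\eta)$, followed by Eq.~\eqref{DP}, gives for all $G,X\geq0$
\begin{equation}
\Tr[X\Phi(G)]=(1-\eta)\int Q_{G}(tz)Q_{X}(sz)\leq K\Vert G\Vert_{p_{B}}\Vert X\Vert_{p_{E}}.
\end{equation}
Both steps are equalities at $G=X=x^{a^{\dagger}a}$, because then $Q_{G}(z)=e^{-(1-x)|z|^{2}}$. This fixes the constant as $K=(1-\eta)(1-x)^{-1}(1-x^{p_{B}})^{1/p_{B}}(1-x^{p_{E}})^{1/p_{E}}$, that is,
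\begin{equation}
\ln K=\ln(1-\eta)+g(n)-\frac{g(\eta n)}{p_{B}}-\frac{g((1-\eta)n)}{p_{E}}.
\end{equation}
By duality, $\Vert\Phi(G)\Vert_{q}\leq K\Vert G\Vert_{p_{B}}$ with $1/q=1-1/p_{E}$.

Now choose $G=G_{0}+\theta I$ with $G_{0}=\rho_{B}^{1/p_{B}}$ and $\theta>0$. Then $\Tr\rho_{B}\ln G\geq-S(\rho_{B})/p_{B}$. As $\theta\to0$, $\Tr\rho_{E}\ln\Phi(G)$ decreases to $\Tr\rho_{E}\ln\Phi(G_{0})$. The latter is at most $\ln K-S(\rho_{E})/q$, by positivity of the relative entropy between $\rho_{E}$ and the state proportional to $\Phi(G_{0})^{q}$. For every $\eta$ and $n$ we therefore have
\begin{equation}
-\ln(1-\eta)-\gamma(\rho)\leq f(n)+\frac{S(\rho_{B})-g(\eta n)}{p_{B}}-\frac{S(\rho_{E})-g((1-\eta)n)}{q}.\label{tangent}
\end{equation}

Choose $n$ so that $g(\eta n)=S(\rho_{B})$, or let $n\to0$ if $\rho_{B}$ is pure. For $\eta\geq1/2$ we have $\rho_{E}=\mathcal{E}_{1/\kappa}(\rho_{B})$, so $S(\rho_{E})\geq g((1-\eta)n)$. The right side of Eq.~\eqref{tangent} is then at most $f(n)$. Since $f$ is increasing, Eq.~\eqref{master} becomes
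\begin{equation}
(1-\varepsilon)\mathcal{R}\leq f(\bar{n}/\eta)+\frac{\ln2}{N},\qquad\bar{n}:=g^{-1}(\pi R_{B}^{2}).
\end{equation}
By Eq.~\eqref{tmsv}, this rate is achievable if $S_{A}\geq g(\bar{n}/\eta)$. Because $g(n)-\ln n$ is decreasing, it suffices that $S_{A}\geq S_{B}-\ln\eta$. We conclude that
\begin{equation}
\boxed{\ \mathcal{C}=g\Big(\frac{\bar{n}}{\eta}\Big)-g\Big(\frac{1-\eta}{\eta}\bar{n}\Big)\qquad\text{for }\eta\geq\tfrac{1}{2}\text{ and }S_{A}\geq g(\bar{n}/\eta).\ }\label{exact}
\end{equation}
Thus the rate of Refs.~\cite{P26,FMLG} cannot be exceeded even with unlimited energy, as long as the received entropy is no larger than that of their optimal signal. The condition on $S_{A}$ is mild, since it holds when $R_{A}$ exceeds $R_{B}$ by $\ln(1/\eta)/(2\pi R_{B})$ Planck lengths. At $\eta=1/2$ and $R_{B}=1$, Eq.~\eqref{exact} gives about $0.96$ bits per use, against one bit for the PLOB bound.

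\subsection{Leading correction at any loss}

Since $\bar{n}=e^{S_{B}-1}+O(1)$, the correction in Eq.~\eqref{exact} is asymptotic to
\begin{equation}
\Delta_{0}(S_{B}):=\frac{\eta^{2}}{2(1-\eta)}e^{1-S_{B}}.
\end{equation}
We now prove that $\gamma(\rho)\geq[1-o(1)]\Delta_{0}$ also for $\eta<1/2$, uniformly over the allowed inputs. The plan is to bound $\gamma$ by a classical Fisher information, and then bound this by the entropy. Put $h=e^{-S_{B}}$. We may assume that $\gamma(\rho)\leq\Delta_{0}=O(h)$.

Let $u(x)=Q_{\rho_{B}}(x/\sqrt{h})/h$, a probability density in $x\in\mathbb{C}$. Let $\Gamma_{v}=e^{v\partial\bar{\partial}}$ be Gaussian convolution with variance $v$. For a function $\varphi$ that is bounded with all its derivatives, let $\Op_{B}\varphi$ and $\Op_{E}\varphi$ be the operators with Weyl symbols $\varphi(\sqrt{h}z)$ and $\varphi(\sqrt{\kappa h}z)$. Adding Gaussian variances gives the exact relations
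\begin{gather}
\Phi(\Op_{B}\varphi)=\Op_{E}(\Gamma_{(1+\kappa)h/2}\varphi),\\
\int u\varphi=\Tr\rho_{B}\Op_{B}(\Gamma_{h/2}\varphi)=\Tr\rho_{E}\Op_{E}(\Gamma_{(1-\kappa/2)h}\varphi).\label{means}
\end{gather}
For real $\varphi$, we also have $\ln\Op(e^{\varphi})=\Op\varphi+O(h^{2})$ in operator norm~\cite{Nweyl}. Take $G=\Op_{B}(e^{\eta\chi})$ with $\chi$ real. Using $(1+\kappa)\eta=\kappa$, we find
\begin{equation}
\ln G=\Op_{B}(\eta\chi)+O(h^{2}),\qquad\ln\Phi(G)=\Op_{E}\Big[\eta\chi+\frac{\kappa h}{2}(\partial\bar{\partial}\chi+\eta|\partial\chi|^{2})\Big]+O(h^{2}).
\end{equation}
Expanding Eq.~\eqref{means} to first order in $h$ then yields
\begin{equation}
\gamma(\rho)\geq\frac{\kappa\eta h}{2}\int u\,(-2\partial\bar{\partial}\chi-|\partial\chi|^{2})-O(h^{2}).
\end{equation}
The error depends only on bounds for $\chi$ and finitely many of its derivatives.

Fix a small $\theta>0$, and set $u_{\theta}=\Gamma_{\theta^{2}}u\leq\theta^{-2}$ and $\chi=\Gamma_{\theta^{2}}\ln(u_{\theta}+\theta)$. The required bounds on $\chi$ depend on $\theta$ but not on $\rho$ or $h$. Integrate the first term by parts and apply Jensen's inequality to the second. The integral is then at least
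\begin{equation}
\int\frac{2|\partial u_{\theta}|^{2}}{u_{\theta}+\theta}-\int\frac{u_{\theta}|\partial u_{\theta}|^{2}}{(u_{\theta}+\theta)^{2}}\geq4\int|\partial w|^{2},\qquad w:=\sqrt{u_{\theta}+\theta}-\sqrt{\theta}.
\end{equation}
Stam's inequality~\cite{Stam} states that $\int|\partial p|^{2}/p\geq\exp(1+\int p\ln p)$ for a probability density $p$ on the plane. Applying it to $p=w^{2}/\mu$, with $\mu=\int w^{2}$, we get
\begin{equation}
\gamma(\rho)\geq\Delta_{0}\exp\Big(\mu^{-1}\int w^{2}\ln w^{2}\Big)-O_{\theta}(h^{2}).\label{stam}
\end{equation}
It remains to show that $\mu\to1$ and $\int w^{2}\ln w^{2}\geq-o(1)$ as $\theta\to0$, uniformly in $\rho$ and in $h\leq\theta^{2}$.

For this we use the second part of the deficit. Equation~\eqref{Tj} gives $T_{1}(\rho)=t[a^{\dagger},\rho_{E}]$. Hence $\Vert D_{z}\rho_{E}D_{z}^{\dagger}-\rho_{E}\Vert_{1}\leq2|z|F_{1}/t$, first for finite Fock support and then by continuity. Since $F_{1}^{2}\leq2\gamma/\eta$, this distance is $O(|z|\sqrt{h})$. The same estimate holds for $\rho_{B}=\mathcal{E}_{\kappa}(\rho_{E})$. The state
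\begin{equation}
\nu=\int u_{\theta}(x)\,|x/\sqrt{h}\rangle\langle x/\sqrt{h}|
\end{equation}
is obtained from $\rho_{B}$ by a random Gaussian displacement of variance $1+\theta^{2}/h$. Thus $\Vert\nu-\rho_{B}\Vert_{1}\leq c\theta$ for all $\theta\geq\sqrt{h}$, with $c$ depending only on $\eta$.

Define $A(a)=\Tr(\rho_{B}-ah)_{+}$ and $A_{\theta}(a)=\int(u_{\theta}-a)_{+}$. The Berezin-Lieb inequality~\cite{NBL} gives
\begin{equation}
A_{\theta}(a)\geq\Tr(\nu-ah)_{+}\geq A(a)-c\theta.\label{tails}
\end{equation}
Since $A_{\theta}(\theta^{-2})=0$ and $A(1/h)=0$, it follows that $A(a)\leq c/\sqrt{a}$ for all $a\geq1$. Now use the identity
\begin{equation}
y\ln\max(y,\theta)=y\ln\theta+(y-\theta)_{+}+\int_{\theta}^{\infty}(y-a)_{+}\frac{da}{a}.\label{layer}
\end{equation}
Summing it over the eigenvalues $y$ of $\rho_{B}/h$ and multiplying by $h$, we obtain
\begin{equation}
\ln\theta+A(\theta)+\int_{\theta}^{\infty}A(a)\frac{da}{a}\geq S_{B}-S(\rho_{B})\geq0.\label{ent}
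\end{equation}

This has two consequences. First, integrate Eq.~\eqref{layer} with $y=u_{\theta}$ and compare with Eq.~\eqref{ent}. Using Eq.~\eqref{tails} for $a\leq\theta^{-2}$ and $A(a)\leq c/\sqrt{a}$ beyond, we get
\begin{equation}
\int u_{\theta}\ln\max(u_{\theta},\theta)\geq-3c\theta[1+\ln(1/\theta)].
\end{equation}
Second, $\int_{\theta}^{1}[1-A(a)]\,da/a\leq1+2c$, so monotonicity of $A$ gives $1-A(\sqrt{\theta})=O(1/\ln(1/\theta))$. Since $0\leq u_{\theta}-w^{2}\leq\min(u_{\theta},2\sqrt{\theta u_{\theta}})$, we have
\begin{equation}
0\leq1-\mu\leq1-A_{\theta}(\sqrt{\theta})+2\theta^{1/4}\to0.
\end{equation}
Finally, the pointwise inequality~\cite{Npoint}
\begin{equation}
w^{2}\ln w^{2}\geq u_{\theta}\ln\max(u_{\theta},\theta)-3(u_{\theta}-w^{2})-2\sqrt{\theta}\,u_{\theta}
\end{equation}
shows that $\int w^{2}\ln w^{2}\geq-o(1)$.

Letting $h\to0$ and then $\theta\to0$ in Eq.~\eqref{stam} proves $\Delta\geq[1-o(1)]\Delta_{0}(S_{B})$, whatever the value of $S_{A}$. Equation~\eqref{tmsv} supplies the reverse inequality. For every $0<\eta<1$ and $R_{B}\to\infty$, we therefore have
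\begin{equation}
\boxed{\ \mathcal{C}=-\ln(1-\eta)-[1+o(1)]\frac{\eta^{2}}{2(1-\eta)}e^{1-\pi R_{B}^{2}}\qquad\text{for }S_{A}\geq S_{B}-\ln\eta.\ }\label{leading}
\end{equation}
Compared with Eq.~\eqref{old}, the correction has the opposite sign and twice the exponent, it contains no factor $N$, and it is attained.

\subsection{Spheres of equal size}

Let $S_{A}=S_{B}=S$, as in Ref.~\cite{Holo}. A TMSV is now limited by Alice's sphere, and its correction $\Delta_{0}/\eta$ is poor at high loss. We do better with a discrete version of the squeezed-state protocol~\cite{CLV}.

Alice prepares $\sum_{m\in\mathbb{Z}}\sqrt{p_{m}}|m\rangle|\phi_{m}\rangle$ with $p_{m}\propto e^{-m^{2}/(2W^{2})}$. Here $\phi_{m}$ is a squeezed state whose position has mean $m\delta$ and variance $\zeta<1/2$. The input entropy is at most $H(m)$. By Poisson summation, $H(m)=\frac{1}{2}\ln(2\pi eW^{2})$ and $\operatorname{Var}m=W^{2}$, both up to $O(e^{-W^{2}})$.

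Put $\eta'=\eta(1-2\zeta)$ and rescale Bob's position as $Y=\eta'q_{B}/(t\delta)$. Then $Y=\eta'm+Z$, where $Z$ is independent Gaussian noise of variance $v=\eta'^{2}(1-\eta')/(2\eta\delta^{2})$. Given $m$ and $Y$, the environment is in a pure state that depends only on $m-Y$~\cite{Nreg}. Bob measures and announces only $\tau=Y\bmod1$.

Given $\tau$, the environment is a mixture of pure states labelled by $j=m-\lfloor Y\rfloor$, so $S(E|\tau)\leq H(j|\tau)$. Let $\hat{m}$ be the integer nearest to $(tq_{B}+sq_{E})/\delta$. By the Holevo bound, $S(A'|\tau)=S(BE|\tau)\geq H(m|\tau)-H(\hat{m}-m)$. Since $(j,\tau)$ is equivalent to $m-Y$, the hashing rate is at least
\begin{equation}
H(m)+\mathsf{h}(Z\bmod1)-\mathsf{h}(m-Y)-H(\hat{m}-m),
\end{equation}
where $\mathsf{h}$ is the differential entropy. We bound the last three terms in turn. Jensen's inequality and Parseval's identity give $\mathsf{h}(Z\bmod1)\geq-\ln\sum_{l}e^{-4\pi^{2}vl^{2}}$. The variable $m-Y$ has variance $(1-\eta')^{2}\operatorname{Var}m+v$, and its entropy is at most the Gaussian value. The variable $\hat{m}-m$ is a rounded Gaussian of variance $\zeta/\delta^{2}$. For large $v$, $W$ and $\delta^{2}/\zeta$, the rate therefore falls short of $-\ln(1-\eta)$ by at most
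\begin{equation}
2\kappa\zeta+\frac{\kappa}{4\delta^{2}W^{2}}+O\big(e^{-v}+e^{-W^{2}}+e^{-\delta^{2}/(10\zeta)}\big).\label{comb}
\end{equation}

Choose $\delta^{2}=\eta(1-\eta)/(8S)$, so that $v\simeq4S$. Also choose $\delta^{2}W^{2}=n/\sqrt{2}$ and $4\zeta=1/(\sqrt{2}n)$. The product of Bob's two quadrature variances is $[\eta n+O(1)]^{2}$. Hence $S(\rho_{B})\leq g(\eta n+O(1))\leq S$ for a suitable $n=e^{S-1}/\eta-O(1)$. The input entropy is at most $S/2+O(\ln S)$. Equation~\eqref{comb} is asymptotic to $\kappa/(\sqrt{2}n)$, and so to $\sqrt{2}\Delta_{0}$. For every $\eta$ we obtain
\begin{equation}
1-o(1)\leq\frac{\Delta(S,S)}{\Delta_{0}(S)}\leq\min\{\sqrt{2},1/\eta\}+o(1).\label{equal}
\end{equation}

\section{Holographic corrections from Alice's sphere}

Now let $S_{A}=S$ and $S_{B}=\infty$, so that only the source is limited. A TMSV again has a correction of order $e^{-S}$, but this order is no longer optimal. In Eq.~\eqref{comb}, keep the same $\delta$, take $\zeta=e^{-2S}$, and choose $W$ so that $H(m)=S$. For every $\eta$, this gives
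\begin{equation}
\Delta(S,\infty)=O(Se^{-2S}).\label{alleta}
\end{equation}
For rational $\eta$ the correction is far smaller still.

\subsection{Achievable rates with a GKP qudit}

Let $d\leq e^{S}$ be an integer such that $d_{B}=\eta d$ and $d_{E}=(1-\eta)d$ are integers. The same squeezing unitary applied at both ports commutes with a beam splitter. Up to Gaussian unitaries on $A$, $B$ and $E$, the dilated channel therefore acts on wavefunctions as
\begin{equation}
\psi\mapsto\psi(y+y')\,\varphi((1-\eta)y-\eta y').
\end{equation}
Here $y$ and $y'$ are rescaled positions of $B$ and $E$, and we are free to choose $\varphi$ as any normalized, centered complex Gaussian.

Alice maximally entangles a qudit with the $d$ orthonormal combs $M^{-1/2}\sum_{l=0}^{M-1}b(y-m-ld)$, where $0\leq m<d$ and $b$ is a narrow normalized bump. The input entropy is exactly $\ln d$. Bob writes $y=\tau+k$, with $\tau\in[0,1)$ and $k\in\mathbb{Z}$, and measures $\tau$. Up to an error that vanishes in norm with the width of $b$, the state is
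\begin{equation}
\frac{1}{\sqrt{Md}}\sum_{m=0}^{Md-1}\sum_{k\in\mathbb{Z}}\varphi(\tau+k-\eta m)\,|m\bmod d\rangle_{A'}|k\rangle_{B}|m-k\rangle_{E}.
\end{equation}
The vector $|j\rangle_{E}$ is the bump $b(y'+\tau-j)$, and these vectors are orthonormal at fixed $\tau$.

The amplitude is invariant under $(m,k)\mapsto(m+d,k+d_{B})$ and decays as a Gaussian in $k-\eta m$. We may thus replace the range $0\leq m<Md$ by $0\leq m-k<Md_{E}$, at a cost $O(M^{-1/2})$ in norm. Next, Bob measures the angle $\vartheta$ conjugate to $\lfloor k/d_{B}\rfloor$ and keeps the qudit $k\bmod d_{B}$. The $M$ blocks of $d_{E}$ consecutive values of $j=m-k$ now differ only by phases, so the block index factors out in the environment. As $M\to\infty$, the state of the outcomes and the two qudits converges in trace norm to the one defined by
\begin{equation}
|\Xi_{\tau\vartheta}\rangle=\frac{1}{\sqrt{d}}\sum_{j=0}^{d_{E}-1}\sum_{k\in\mathbb{Z}}\varphi(\tau+k-\eta(k+j))\,e^{\ii\vartheta\lfloor k/d_{B}\rfloor}|(k+j)\bmod d\rangle|k\bmod d_{B}\rangle|j\rangle,
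\end{equation}
with measure $d\tau\,d\vartheta/2\pi$. Conditional entropies of qudits are continuous, so we may evaluate the hashing rate in this limit. The environment has dimension $d_{E}$, and hence $S(E|\tau\vartheta)\leq\ln d_{E}$.

In Alice's marginal, the values of $k$ in the ket and in the bra differ by $ld_{B}$ for some integer $l$. By the invariance above, we may sum over $0\leq m<d$ and $k\in\mathbb{Z}$. Poisson summation over $k$ gives the unnormalized marginal
\begin{equation}
\rho_{\tau\vartheta}=\frac{1}{d}\sum_{l,n\in\mathbb{Z}}c_{l,n}\,e^{\ii(l\vartheta+2\pi n\tau)}X^{ld_{B}}Z^{-nd_{B}},\qquad c_{l,n}=\int_{\mathbb{R}}\varphi(y+lL)\bar{\varphi}(y)e^{-2\pi\ii ny}\,dy.
\end{equation}
Here $L=\eta(1-\eta)d$, and $X$ and $Z$ are the shift and clock operators of the qudit. Bounding the relative entropy to the uniform state by the R\'enyi divergence of order two, we have
\begin{equation}
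\ln d-S(A'|\tau\vartheta)\leq\ln\Big(d\int\Tr\rho_{\tau\vartheta}^{2}\,\frac{d\tau\,d\vartheta}{2\pi}\Big)=\ln\sum_{l,n}|c_{l,n}|^{2}.
\end{equation}
Since $\ln(d/d_{E})=-\ln(1-\eta)$, the right side also bounds $\Delta$. We choose $\varphi(y)\propto\exp[-\pi(\sqrt{3}+\ii)y^{2}/(2L)]$, which corresponds to the hexagonal code. The Gaussian integral for $c_{l,n}$ then gives
\begin{equation}
\Delta(S,\infty)\leq\ln\sum_{l,n\in\mathbb{Z}}\exp\Big[-\frac{2\pi}{\sqrt{3}}\eta(1-\eta)\,d\,(l^{2}+nl+n^{2})\Big].\label{gkp}
\end{equation}
At $\eta=1/2$ and $R_{A}=1$ we may take $d=22$, and the correction is below $2\times10^{-8}$ nats. The best allowed TMSV loses about $0.06$ nats.

\subsection{No-go for attaining the PLOB bound}

We finally show that $\Delta(S,\infty)$ is never zero. The idea is that a small deficit forces $\rho$ to look maximally mixed on every phase-space disc of a given size. This is impossible if the disc holds more than $e^{S}$ states. Below, $c$ denotes positive constants that depend only on $\eta$. We write $Y_{z}=D_{z}^{\dagger}YD_{z}$, and integrals are over $z$.

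For every trace-class operator $Y$ and coherent state $|\xi\rangle$,
\begin{equation}
\langle0|Y|\xi\rangle=(1-\eta)\,e^{\kappa|\xi|^{2}/2}\sum_{j\geq0}\eta^{j/2}\langle j|T_{j}(Y)|\xi/s\rangle,\label{invert}
\end{equation}
where $\langle j|$ is a Fock state. By continuity, it suffices to check this for $Y=|\alpha)(\beta|$. In that case it follows from Eq.~\eqref{Tj}, because $\langle j|(a^{\dagger}-s\bar{\beta})^{j}|s\alpha)/\sqrt{j!}$ is the Laguerre polynomial $L_{j}(s^{2}\alpha\bar{\beta})$, and $\sum_{j}\eta^{j}L_{j}(s^{2}\alpha\bar{\beta})=e^{-\eta\alpha\bar{\beta}}/(1-\eta)$.

We have $T_{j}(Y_{z})=T_{j}(Y)_{sz}$. Moreover, $\int|\langle v|T_{z}|v'\rangle|\leq\Vert T\Vert_{1}$ for unit vectors $v,v'$ and any trace-class $T$, by the Cauchy-Schwarz inequality and $\int D_{z}|v\rangle\langle v|D_{z}^{\dagger}=I$. For any two coherent states, Eq.~\eqref{invert} therefore implies
\begin{equation}
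\int|\langle\alpha|Y_{z}|\beta\rangle|\leq e^{\kappa|\alpha-\beta|^{2}/2}\sum_{j\geq0}\eta^{j/2}\Vert T_{j}(Y)\Vert_{1}.\label{kernel}
\end{equation}
Take $Y=[a^{\dagger},\rho]$, with $\rho$ of finite Fock support. Applying $\partial_{\alpha}-\bar{\beta}$ to Eq.~\eqref{Tj} shows that $T_{j}(Y)=(s/t)\sqrt{j+1}\,T_{j+1}(\rho)$. The sum in Eq.~\eqref{kernel} is thus $(s/\eta)\Sigma$, where
\begin{equation}
\Sigma:=\sum_{j\geq1}\sqrt{j}\,\eta^{j/2}F_{j}.
\end{equation}

We now pass to the Fock basis. With $\lambda=1+2\kappa=(1+\eta)/(1-\eta)$, Eq.~\eqref{kernel} gives $\int|(\alpha|Y_{z}|\beta)|\leq c\,e^{\lambda(|\alpha|^{2}+|\beta|^{2})/2}\Sigma$. Use Cauchy's estimate on the circles $|\alpha|^{2}=i/\lambda$ and $|\beta|^{2}=l/\lambda$, together with $i!\,(e/i)^{i}\leq e\sqrt{k}$ for $i<k$. This yields
\begin{equation}
\int|(Y_{z})_{il}|\leq c\sqrt{k}\,\lambda^{k}\Sigma\qquad(0\leq i,l<k).
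\end{equation}
Since $Y_{z}=[a^{\dagger},\rho_{z}]$, for $l\geq1$ we have
\begin{equation}
(\rho_{z})_{il}=\sqrt{i/l}\,(\rho_{z})_{i-1,l-1}-(Y_{z})_{i,l-1}/\sqrt{l}.
\end{equation}
For $i\leq l<k$, iteration bounds $|(\rho_{z})_{il}-\delta_{il}(\rho_{z})_{00}|$ by a sum of at most $k$ moduli of entries of $Y_{z}$. Hermiticity covers $i>l$. Let $P$ project on the first $k$ Fock states. Summing over the $k^{2}$ entries, we get
\begin{equation}
\Omega:=\int\Vert P\rho_{z}P-(\rho_{z})_{00}P\Vert_{1}\leq c\,k^{7/2}\lambda^{k}\Sigma.\label{flat}
\end{equation}
Both sides are trace-norm continuous, so this holds for every state.

Suppose that $S(\rho)\leq S$, and take $k=\lceil e^{S}\rceil+1$. Write $P\rho_{z}P/k=p_{z}\nu_{z}$, with $p_{z}$ a probability density and $\nu_{z}$ a state. The operators $\rho^{1/2}D_{z}PD_{z}^{\dagger}\rho^{1/2}/k$ have the same nonzero spectra as $p_{z}\nu_{z}$ and integrate to $\rho$. By concavity, $\int p_{z}S(\nu_{z})\leq S\leq\ln k-1/k$. We also have $\ln k-S(\nu_{z})\leq k\Vert\nu_{z}-P/k\Vert_{2}^{2}\leq k\Vert\nu_{z}-P/k\Vert_{1}$. Hence
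\begin{equation}
\frac{1}{k}\leq k\int p_{z}\Vert\nu_{z}-P/k\Vert_{1}\leq2\Omega.
\end{equation}
By Eq.~\eqref{flat}, $\Sigma\geq c\,k^{-9/2}\lambda^{-k}$. Since $F_{j}\leq1$, there is a $j_{0}=O(k)$ such that the terms of $\Sigma$ with $j>j_{0}$ contribute at most half of this bound. The other terms contribute at most $j_{0}^{3/2}\sqrt{2\gamma(\rho)}$. Thus $\gamma(\rho)\geq c\,k^{-12}\lambda^{-2k}$, and for every $\eta$ and $S\geq0$
\begin{equation}
\Delta(S,\infty)\geq c\,e^{-12S}\Big(\frac{1-\eta}{1+\eta}\Big)^{2e^{S}}>0.\label{convA}
\end{equation}

For rational $\eta$ we can take $d=e^{S}-O(1)$ in Eq.~\eqref{gkp}. As $R_{A}\to\infty$, the two bounds give
\begin{equation}
\boxed{\ \frac{2\pi}{\sqrt{3}}\eta(1-\eta)-o(1)\leq e^{-\pi R_{A}^{2}}\ln\frac{1}{\Delta(\pi R_{A}^{2},\infty)}\leq2\ln\frac{1+\eta}{1-\eta}+o(1).\ }\label{double}
\end{equation}
The correction is therefore doubly exponentially small in the area of Alice's sphere. At high loss, the ratio of the two constants tends to $2\sqrt{3}/\pi\simeq1.10$.

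\section{Conclusions}

A holographic bound on the entropy of the signals lowers the two-way capacities of the pure-loss channel strictly below the PLOB value, and the two spheres play very different roles. Bob's sphere causes a correction of order $e^{-\pi R_{B}^{2}}$. When Alice's sphere is slightly larger, we found its leading coefficient for every transmissivity and its exact value for $\eta\geq1/2$. Alice's sphere alone causes a much smaller correction, because grid states carry large energy at little entropy.

Three points remain open. We have not proved the closed formula~\eqref{exact} for $\eta<1/2$. For exactly equal spheres, the leading coefficient is known only within the factor in Eq.~\eqref{equal}. For irrational $\eta$ and an unconstrained receiver, a wide gap separates Eqs.~\eqref{alleta} and~\eqref{convA}, and we do not know whether the true correction depends on the arithmetic of $\eta$.

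\begin{thebibliography}{99}
\bibitem{Sus} L. Susskind, J. Math. Phys. \textbf{36}, 6377 (1995).
\bibitem{Bousso} R. Bousso, Rev. Mod. Phys. \textbf{74}, 825 (2002).
\bibitem{PLOB} S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat. Commun. \textbf{8}, 15043 (2017).
\bibitem{Holo} S. Pirandola, \emph{Holographic limitations and corrections to quantum information protocols}, arXiv:2309.09939.
\bibitem{WTB} M. M. Wilde, M. Tomamichel, and M. Berta, IEEE Trans. Inf. Theory \textbf{63}, 1792 (2017).
\bibitem{P26} S. Pirandola, \emph{Energy-constrained two-way capacities of pure-loss and quantum-limited amplifier channels}, arXiv:2610.06832.
\bibitem{FMLG} A. Falco, F. A. Mele, L. Lami, and V. Giovannetti, \emph{Energy-constrained two-way capacities of the pure-loss channel}, arXiv:2610.12365.
\bibitem{RCI} S. Pirandola, R. Garc\'{\i}a-Patr\'on, S. L. Braunstein, and S. Lloyd, Phys. Rev. Lett. \textbf{102}, 050503 (2009); R. Garc\'{\i}a-Patr\'on, S. Pirandola, S. Lloyd, and J. H. Shapiro, Phys. Rev. Lett. \textbf{102}, 210501 (2009).
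\bibitem{PAD} S. Pirandola, \emph{Improved two-way capacity upper bounds for amplitude-damping channels}, arXiv:2611.29650.
\bibitem{SW} V. Singh and M. M. Wilde, \emph{Two-way assisted quantum and secret-key capacities from bipartite state distillation}, arXiv:2612.25102.
\bibitem{PBBS} S. Pirandola, M. Barber, L. Banchi, and G. Spedalieri, \emph{Two-way quantum and secret-key capacities of bosonic channels}, arXiv:2612.27191.
\bibitem{GKP} D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A \textbf{64}, 012310 (2001).
\bibitem{NAJ} K. Noh, V. V. Albert, and L. Jiang, IEEE Trans. Inf. Theory \textbf{65}, 2563 (2019).
\bibitem{Zheng} G. Zheng, W. He, G. Lee, K. Noh, and L. Jiang, \emph{Performance and achievable rates of the Gottesman-Kitaev-Preskill code for pure-loss and amplification channels}, arXiv:2412.06715.
\bibitem{Nmem} Local memories are not counted. If all the distilled entanglement had to be stored in the spheres at once, one would also have $N\mathcal{R}\lesssim\min(S_{A},S_{B})$, as noted in Ref.~\cite{Holo}. Our finite-$N$ converses remain valid under any such extra restriction.
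\bibitem{HHHO} K. Horodecki, M. Horodecki, P. Horodecki, and J. Oppenheim, IEEE Trans. Inf. Theory \textbf{55}, 1898 (2009).
\bibitem{DW} I. Devetak and A. Winter, Proc. R. Soc. A \textbf{461}, 207 (2005).
\bibitem{Nhash} The rate is $-S(B|A'\tau)$, where $B$ is the system that Bob keeps. In all our protocols $A'$ and $B$ have finite entropy. This conditional entropy is then the limit of those obtained by binning $\tau$ and locally truncating $A'$ and $B$, to which finite-dimensional hashing applies. These steps follow the transmission and do not affect Eq.~\eqref{constraint}.
\bibitem{AEP} M. Tomamichel, R. Colbeck, and R. Renner, IEEE Trans. Inf. Theory \textbf{55}, 5840 (2009); M. Tomamichel, \emph{Quantum Information Processing with Finite Resources} (Springer, 2016), Chap.~6. The $\epsilon$-smooth max-relative entropy of $m$ copies is at most $mS_{\alpha}+O(\ln(1/\epsilon))/(\alpha-1)$, where the R\'enyi divergence $S_{\alpha}$ tends to the relative entropy as $\alpha\downarrow1$.
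\bibitem{DTG} G. De Palma, D. Trevisan, and V. Giovannetti, IEEE Trans. Inf. Theory \textbf{63}, 728 (2017).
\bibitem{DP} G. De Palma, \emph{The Wehrl entropy has Gaussian optimizers}, Lett. Math. Phys. \textbf{108}, 97 (2018), arXiv:1703.02552. We use the one-mode case of the theorem on $p\to q$ norms, which is unconditional.
\bibitem{Nweyl} We use the composition formula and the Calder\'on-Vaillancourt theorem for Weyl operators with bounded symbols; see M. Zworski, \emph{Semiclassical Analysis} (AMS, 2012), Chap.~4. The Poisson bracket of $\varphi$ and $e^{r\varphi}$ vanishes, so $\Op(\varphi)\Op(e^{r\varphi})=\Op(\varphi e^{r\varphi})+O(h^{2})$. Integrating over $r\in[0,1]$ with Duhamel's formula gives $e^{\Op\varphi}=\Op(e^{\varphi})+O(h^{2})$. The logarithm is norm-Lipschitz on operators bounded below by a positive constant.
\bibitem{Stam} A. J. Stam, Inf. Control \textbf{2}, 101 (1959); E. A. Carlen, J. Funct. Anal. \textbf{101}, 194 (1991).
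\bibitem{NBL} For integrable $0\leq\varphi\leq1$ and convex $\psi$ with $\psi(0)=0$, one has $\Tr\psi(\int\varphi(z)|z\rangle\langle z|)\leq\int\psi(\varphi(z))$. See F. A. Berezin, Math. USSR Izv. \textbf{6}, 1117 (1972), and E. H. Lieb, Commun. Math. Phys. \textbf{31}, 327 (1973).
\bibitem{Npoint} Write $y=u_{\theta}$ and $r=w^{2}/y\in[0,1]$. Since $r\ln r\geq r-1$, we have $w^{2}\ln w^{2}\geq ry\ln y-(y-w^{2})$. If $y>1$, use $(y-w^{2})\ln y\leq2\sqrt{\theta y}\sqrt{y}$. If $\theta\leq y\leq1$, use $r\ln y\geq\ln y$. If $y<\theta$, then $r\leq y/(4\theta)$, which gives both $r\ln y\geq\ln\theta-1$ and $y\leq2(y-w^{2})$.
\bibitem{CLV} N. J. Cerf, M. L\'evy, and G. Van Assche, Phys. Rev. A \textbf{63}, 052311 (2001).
\bibitem{Nreg} The vacuum variance is $1/2$. Given $m$, the wavefunction of $(q_{B},q_{E})$ is a real Gaussian with means $(tm\delta,sm\delta)$, $\operatorname{Var}q_{B}=(1-\eta')/2$ and covariance $st(\zeta-1/2)$. At fixed $q_{B}$, it is a Gaussian in $q_{E}$ of fixed width, centered at the conditional mean $s\delta(m-Y)/(1-\eta')$.
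\end{thebibliography}
\end{document}
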